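\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\gc}{\operatorname{gc}}

\begin{document}

\title[Lawrence liftings of toric ideals of graphs]
{Minimal generators of Lawrence liftings of toric ideals of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F65, 14M25, 62R01, 05C38}

\begin{abstract}
Let $D(a,b,k)$ be the largest degree of a minimal generator of the toric ideal
of $a\times b\times k$ tables with fixed line sums, the $k$-th Lawrence lifting
of the toric ideal of $K_{a,b}$. We determine the order of $\log D(a,b,k)$ for
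all $3\le a\le b\le k$, and its asymptotic value when $\min\{a,k/b\}$ tends to
infinity. We also determine asymptotically the logarithms of the Markov and
Graver complexities of complete and complete bipartite graphs.
\end{abstract}
\maketitle

\section{Introduction}

A finite set $A$ of nonzero vectors of $\mathbb{N}^n$ grades a polynomial ring
with one variable for each element of $A$. The differences of monomials of equal
$A$-degree generate the {\em toric ideal} $I_A$, see \cite{St}. A binomial of
$I_A$ is {\em minimal} if some minimal system of binomial generators contains it.
A binomial $x^{u}-x^{v}$ of $I_A$ is {\em primitive} if $I_A$ contains no other
nonzero binomial $x^{u'}-x^{v'}$ with $u'\le u$ and $v'\le v$. Minimal binomials
and the elements of reduced Gr\"obner bases are primitive. Diaconis and Sturmfels
\cite{DS} showed that the systems of binomial generators are precisely the
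{\em Markov bases}, the sets of moves that connect all tables with given margins.
Much of the interest in minimal binomials comes from this theorem.

When $A$ is the set of columns of the incidence matrix of a graph $G$, the ideal
is denoted by $I_G$. Reyes, Tatakis and Thoma \cite{RTT} described its primitive
and minimal binomials by walks in $G$. In statistical terms the complete
bipartite graph $K_{a,b}$ corresponds to $a\times b$ tables with fixed row and
column sums, and its subgraphs to such tables with prescribed zeros.

The next case is that of $a\times b\times k$ tables with all line sums fixed, the
model of no three-way interaction. It has been a central test case for Markov
bases since \cite{DS}. Its ideal is the $k$-th {\em Lawrence lifting} of
$I_{K_{a,b}}$: a move consists of $k$ moves of the graph whose sum is zero. We
write $D(a,b,k)$ for the largest degree of a minimal binomial of this ideal. The
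model is also the graphical model of a triangle, and $D(a,b,k)$ is its Markov
width in the terminology of \cite{DeS,EKS}.

Aoki and Takemura \cite{AT} found a minimal Markov basis for $3\times3\times k$
tables. Santos and Sturmfels \cite{SS} proved that, for a fixed configuration,
the number of nonzero layers in a minimal or primitive binomial of the $k$-th
lifting is bounded independently of $k$. The resulting invariants are the
{\em Markov complexity} $\mc$ and the {\em Graver complexity} $\gc$. They have
since been studied for other configurations \cite{CTV} and in integer programming
\cite{DHOW}. De Loera and Onn \cite{DO} proved that Markov bases of
$3\times b\times k$ tables become arbitrarily complicated as $b$ and $k$ grow.
Berstein and Onn \cite{BO} gave lower and upper bounds for $\gc(K_{3,b})$ that
are exponential in $b$. Their lower bound was extended and improved by Kudo and
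Takemura \cite{KT} and by Finhold and Hemmecke \cite{FH}. These lower bounds
concern primitive binomials, which need not be minimal. For $a\le b$ their
logarithms have order $b\log a$, whereas determinant estimates give an upper
bound of order $ab\log a$.

The purpose of this article is to find the true rate of growth, for minimal
binomials and for every format of table. Let $3\le a\le b\le k$ and
$\lambda=\min\{a,k/b\}$. Theorem \ref{main} states that
\[
\log D(a,b,k)=\Theta\bigl(ab\log 2\lambda\bigr),
\]
with absolute constants, and that
\[
\log D(a,b,k)=\bigl(\tfrac12+o(1)\bigr)\,ab\log\lambda
\qquad\text{as }\lambda\to\infty .
\]
In particular $D(n,n,n)=2^{\Theta(n^2)}$. The same estimates hold for primitive
binomials. So, on this scale, a minimal Markov basis has degree as large as the
whole Graver basis. Theorem \ref{complexity} gives
\[
\mc(K_{a,b})=a^{(1/2+o(1))ab}\quad(a\to\infty),\qquad
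\mc(K_n)=n^{(1/4+o(1))n^2},
\]
and the same formulas for $\gc$.

The lower bounds are the main part of the work, and they use three known ideas.
As in \cite{DO}, we simulate a linear system on a face of the cone of margins.
The faces are cut out with the inequality $y(y-1)\ge0$ for integers $y$, which is
familiar from hypermetric inequalities \cite{DL}. The linear systems are chains
of the ill-conditioned $(0,1)$-matrices of Alon and Vu \cite{AV}. What is new is
a family of faces on which every layer is a disjoint union of long chordless
cycles, apart from a few auxiliary layers, and on which almost every edge of the
graph carries an equation of its own.

Section 2 fixes the notation and collects the results that we quote. In
Section 3 we bound the primitive binomials of the liftings from above. In
Section 4 we construct minimal binomials that match these bounds. We close with
an example and with a remark on what remains open.

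\section{Lawrence liftings of graphs}

Throughout, $G$ is a finite simple graph with $m\ge1$ edges and matching number
$\nu$. The ground field is arbitrary and logarithms are to base $2$. For
$z\in\Z^{E(G)}$ let $\partial z\in\Z^{V(G)}$ be given by
$\partial z(v)=\sum_{e\ni v}z(e)$. The lattice of $I_G$ is $L_G=\ker\partial$.
The {\em vector} of an even closed walk is the alternating sum of its edges. It
belongs to $L_G$ and is defined up to sign. The elements of $L_G$ supported on an
even cycle are the integer multiples of its vector.

Take variables $x_{e,j}$ for $e\in E(G)$ and $1\le j\le k$. To the monomial
$x^u$, where $u=(u_1,\dots,u_k)$ and $u_j\in\mathbb{N}^{E(G)}$, we give the
$A$-degree
\[
(u_1+\dots+u_k,\ \partial u_1,\dots,\partial u_k).
\]
The corresponding toric ideal $I_G^{(k)}$ is the {\em $k$-th Lawrence lifting} of
$I_G$. Its lattice is
\[
L_G^{(k)}=\{(z_1,\dots,z_k)\ |\ z_j\in L_G,\ z_1+\dots+z_k=0\}.
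\]
We call $z_j$ the $j$-th {\em layer} of $z$. The {\em type} of $z$, or of the
binomial $B_z=x^{z^+}-x^{z^-}$, is the number of its nonzero layers. The degree
of $B_z$ is half the sum of the absolute values of the entries of $z$. For
$G=K_{a,b}$ the $A$-degree lists the line sums of an $a\times b\times k$ table,
and $D(a,b,k)$ is the largest degree of a minimal binomial of $I_G^{(k)}$.

The Markov complexity $\mc(G)$ is the least $t$ such that every $I_G^{(k)}$ is
generated by binomials $B_z$ of type at most $t$. The Graver complexity $\gc(G)$
is the largest type of a primitive binomial of any $I_G^{(k)}$. Thus
$\mc(G)\le\gc(G)$.

Let $L\subseteq\Z^N$ be the kernel of an integer matrix. A sum of vectors is
{\em conformal} if no cancellation occurs in any coordinate. A nonzero $z\in L$
is {\em primitive} if it is not a conformal sum of two nonzero vectors of $L$.
It is a {\em circuit} if it has minimal support and coprime entries. The
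following facts are standard, see \cite[Chapters 4 and 5]{St} and \cite{DS}.

\begin{thm}\label{standard}
Let $L\subseteq\Z^N$ be the kernel of an integer matrix of rank $r$.
\begin{enumerate}
\item Every vector of $L$ is a conformal sum of primitive vectors.
\item Every primitive vector is a conformal sum $\sum\alpha_ic_i$ of at most $N$
terms, where the $c_i$ are circuits and $0\le\alpha_i\le1$.
\item A circuit has at most $r+1$ nonzero entries. In absolute value each is at
most the largest absolute value of an $r\times r$ minor.
\item If the binomials $B_y$, $y\in\mathcal{B}$, generate a toric ideal, then any
two monomials of the same $A$-degree are joined by a sequence of monomials of
that $A$-degree in which consecutive exponent vectors differ by an element of
$\pm\mathcal{B}$.
\end{enumerate}
\end{thm}

The primitive vectors of $L_G$ are the vectors of the primitive walks of $G$. We
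need the following part of their characterization in \cite[Section 3]{RTT}.

\begin{thm}\label{walks}
Every block of the graph of a primitive walk is a cycle or a cut edge. The walk
passes once through each edge of a cyclic block and twice through each cut edge.
Every vertex belongs to at most two blocks.
\end{thm}

Finally, let $\chi(\ell)$ be the largest absolute value of an entry of $M^{-1}$,
taken over all invertible $\ell\times\ell$ matrices $M$ with entries $0$ and $1$.

\begin{thm}[Alon and Vu \cite{AV}]\label{alonvu}
$\chi(\ell)=\ell^{(1/2+o(1))\ell}$ as $\ell\to\infty$.
\end{thm}

We also use $\chi(4)\ge2$. Indeed, the system $x_1=1$, $x_1+x_2=0$, $x_1+x_3=0$,
$x_2+x_3+x_4=0$ has $x_4=2$.

\section{Primitive binomials of Lawrence liftings}

The first bound does not depend on the number of layers. Its proof is the
argument of \cite{SS} and \cite{BO}, with Theorem \ref{walks} taking the place of
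the description of the cycles of $K_{3,b}$.

\begin{thm}\label{upper}
Let $P=(m+1)^{8\nu+1}(16\nu)^{m/2}$. For every $k$, a primitive binomial of
$I_G^{(k)}$ has type at most $P$ and degree at most $4\nu P$.
\end{thm}

\textbf{Proof.} By Theorem \ref{walks}, each vertex is incident with at most four
of the edges of a primitive walk, counted with multiplicity. The graph has a
vertex cover with $2\nu$ vertices, so the walk has length at most $8\nu$. Its
vector has entries of absolute value at most $2$, and therefore Euclidean norm at
most $4\sqrt\nu$. Let $Q$ be the matrix whose columns are all the primitive
vectors of $L_G$. It has $m$ rows and at most $(m+1)^{8\nu}$ columns. By
Hadamard's inequality its minors are at most $(16\nu)^{m/2}$ in absolute value.

Let $z\in L_G^{(k)}$ be primitive, and write each layer as a conformal sum of
columns of $Q$. Together these columns form a multiset with sum zero. No proper
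nonempty submultiset has sum zero, since that would split $z$ conformally in
$L_G^{(k)}$. So the vector of multiplicities is primitive in $\ker Q$. By
Theorem \ref{standard}(2) and (3), the multiset has at most $P$ members. Each
member lies in one layer and contributes at most $4\nu$ to the degree.
\hfill$\square$

\medskip
When there are few layers, the cycles that occur in them cannot all be long. This
gives a better estimate.

\begin{prop}\label{fewlayers}
A primitive binomial of $I_{K_{a,b}}^{(k)}$ has degree at most $(abk)^3X$, where
$X=\bigl(2e(1+k/b)\bigr)^{ab/2}$.
\end{prop}

\textbf{Proof.} Let $z$ be a circuit of $L_G^{(k)}$, where $G=K_{a,b}$. Let $H_j$
be the graph formed by the support of $z_j$, let $m_j$ be its number of edges and
let $c_j$ be the rank of $L_{H_j}$. No vertex of $H_j$ has degree one. So $H_j$
has at most $a+m_j/2$ vertices, and
\[
m_j\le 2c_j+2a .
\]
Since $z$ is a circuit, the summation map $\bigoplus_j L_{H_j}\to L_G$ has kernel
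of rank one. Hence $c=\sum_j c_j\le(a-1)(b-1)+1\le ab$.

Choose a spanning forest of $H_j$, and let $F_j$ be the matrix whose columns are
the vectors of its fundamental cycles. These columns are a basis of $L_{H_j}$,
and $F_j$ is totally unimodular, see \cite[Chapter 19]{Sch}. Write
$z_j=F_j\mu_j$. The vector $\mu=(\mu_1,\dots,\mu_k)$ has coprime entries and spans
the kernel of $F=(F_1|\cdots|F_k)$. By Cramer's rule, each entry of $\mu$ is
bounded in absolute value by a maximal minor of a matrix
$F'=(F'_1|\cdots|F'_k)$ obtained by deleting one column of $F$. The Cauchy--Binet
formula and Fischer's inequality bound the square of such a minor by
\[
\det({F'}^{T}F')\le\prod_j\det({F_j'}^{T}F_j')
\le\prod_j\binom{2c_j+2a}{c_j}\le 2^{\sum_j f(c_j)} ,
\]
where $f(x)=x\log\bigl(2e(1+a/x)\bigr)$ and $f(0)=0$. The function $f$ is concave
and increasing, so
\[
\sum_jf(c_j)\le kf(ab/k)=ab\log\bigl(2e(1+k/b)\bigr).
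\]
Thus the entries of $\mu$ are at most $X$ in absolute value, and those of $z$ are
at most $abX$. A circuit therefore has degree at most $(abk)^2X$. Now apply
Theorem \ref{standard}(2). \hfill$\square$

\begin{cor}\label{uppercor}
Let $3\le a\le b\le k$ and $\lambda=\min\{a,k/b\}$. The degree of a primitive
binomial of $I^{(k)}_{K_{a,b}}$ has logarithm at most
$\frac12ab\log\lambda+O(ab)$.
\end{cor}

\textbf{Proof.} If $k\le ab$, use Proposition \ref{fewlayers} and
$1+k/b\le2\lambda$. If $k>ab$, use Theorem \ref{upper} with $m=ab$ and
$\nu=a=\lambda$, noting that $a\log(ab+1)=O(ab)$. \hfill$\square$

\section{Minimal binomials of Lawrence liftings}

In this section we show that the bounds of Section 3 are reached by minimal
binomials. The first step is to confine each layer to a subgraph of our choice.

\begin{defn}\label{admissible}
Let $\Gamma$ be a subgraph of $G$ and let $h:V(G)\to\Z$. For $1\le j\le k$ let
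$W_j\subseteq V(G)$ and $\theta_j\in\Z$. Let $H_j$ be the graph formed by the
edges $\{u,v\}$ of $\Gamma$ such that
\[
u,v\in W_j\qquad\text{and}\qquad h(u)+h(v)\in\{\theta_j,\theta_j+1\}.
\]
A sequence $\HH=(H_1,\dots,H_k)$ that arises in this way is called
{\em admissible}. We denote by $L_\HH$ the set of all $z\in L_G^{(k)}$ such that
each $z_j$ is supported on $H_j$.
\end{defn}

If $h$ and all the $\theta_j$ are zero, this describes a combinatorial pure
subring in the sense of \cite{OHH}. The function $h$ is what will allow a dense
graph $\Gamma$ to have sparse layers.

\begin{lem}\label{face}
Let $\HH$ be admissible. If a monomial involves only variables $x_{e,j}$ with
$e\in H_j$, then so does every monomial of the same $A$-degree.
\end{lem}

\textbf{Proof.} Let $[\,\cdot\,]$ be $1$ if the statement inside holds and $0$
otherwise. For $e=\{u,v\}$ put $y=h(u)+h(v)$, and give $x_{e,j}$ the weight
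\[
\omega(e,j)=[e\notin\Gamma]+[u\notin W_j]+[v\notin W_j]
+(y-\theta_j)(y-\theta_j-1).
\]
This is nonnegative, and it is zero exactly when $e\in H_j$. Moreover
$\omega(e,j)=\alpha(e)+\beta_j(u)+\beta_j(v)$, where
$\alpha(e)=[e\notin\Gamma]+y^2$ and
\[
\beta_j(u)=[u\notin W_j]-(2\theta_j+1)h(u)+\tfrac12\theta_j(\theta_j+1).
\]
Hence the total weight of a monomial depends only on its $A$-degree.
\hfill$\square$

\begin{defn}
Let $N>0$. An admissible sequence $\HH=(H_1,\dots,H_k)$ is an {\em $N$-amplifier}
with $k$ layers if $H_k$ is an even cycle, with vector $c$, and there is a
nonzero additive map $\eta:L_\HH\to\Z$ such that $z_k=\pm N\eta(z)c$ for all
$z\in L_\HH$.
\end{defn}

\begin{prop}\label{amplifier}
Suppose that $G$ has an $N$-amplifier with $k$ layers. Then $I_G^{(k')}$ has a
minimal binomial of degree at least $N$ for every $k'\ge k$, and $\mc(G)\ge N$.
\end{prop}

\textbf{Proof.} Add $k'-k$ empty graphs to $\HH$, and choose $z\in L_\HH$ with
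$\eta(z)\ne0$. Join $x^{z^+}$ to $x^{z^-}$ by moves from a minimal system of
binomial generators, as in Theorem \ref{standard}(4). By Lemma \ref{face} all
these moves belong to $L_\HH$. Their sum is $-z$, so one of them, say $y$, has
$\eta(y)\ne0$. Then $y_k$ has an entry of absolute value at least $N$, and $B_y$
has degree at least $N$.

For the second statement write $z_k=\mu c$. Replace $H_k$ by $|\mu|$ copies of
itself. The new sequence $\HH'$ is admissible, and adding up the layers of the
copies defines a map $\pi:L_{\HH'}\to L_\HH$. Let $z'$ be obtained from $z$ by
putting $(\mu/|\mu|)c$ in each copy. Consider a monomial with the same $A$-degree
as $x^{(z')^+}$. In each copy it is supported on the cycle $H_k$ and has degree
one at every vertex of the cycle, so it is one of the two perfect matchings of
the cycle. Now join $x^{(z')^+}$ to $x^{(z')^-}$ by moves from any generating
set. In each copy every move equals $0$, $c$ or $-c$. Some move $y$ has
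$\eta(\pi y)\ne0$, and this move is nonzero in at least $N$ copies.
\hfill$\square$

\medskip
Three rows are enough for repeated doubling.

\begin{prop}\label{three}
Let $a\ge3$, $b\ge6$ and $T=\lfloor b/3\rfloor-1$. Then $K_{a,b}$ has a
$2^T$-amplifier with $3T+2\le b$ layers.
\end{prop}

\textbf{Proof.} Choose vertices $v_1,v_2,v_3$ on the side of size $a$, with
indices modulo $3$. Choose vertices $u_{i,t}$, for $1\le i\le3$ and $0\le t\le T$,
on the other side. Let $\Gamma$ join $u_{i,t}$ to $v_i$ and to $v_{i+1}$, and let
$h$ and all $\theta_j$ be zero. For a triple $(t_1,t_2,t_3)$, the vertices $v_i$
and $u_{i,t_i}$ induce a hexagon in $\Gamma$. We take its vector to be $+1$ on
the edges $\{v_i,u_{i,t_i}\}$. The layers are the following hexagons, where
$1\le t\le T$. Below each we name the coefficient of its vector.
\[
\begin{array}{ccccc}
(0,0,0)&(t,0,t)&(0,t,t)&(t,t,t-1)&(0,0,T)\\[2pt]
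\zeta&\xi_t&\xi'_t&\eta_t&\eta_{T+1}
\end{array}
\]
For $t\ge1$, the layers cancel on the edges at $u_{1,t}$, $u_{2,t}$, $u_{3,t}$ if
and only if
\[
\eta_t+\xi_t=0,\qquad\eta_t+\xi'_t=0,\qquad\xi_t+\xi'_t+\eta_{t+1}=0 .
\]
Given these equations, the condition at each $u_{i,0}$ says that the sum of all
the coefficients is zero, and this determines $\zeta$. So $\eta_1$ is an
arbitrary integer and $\eta_{T+1}=2^T\eta_1$. \hfill$\square$

\medskip
We turn to the main construction. Fix integers $d\ge1$ and $\ell\ge4$, and put
$\rho=2\ell+4$. A {\em group} is a set of $d+3$ vertices. Of these, $d$ are
{\em ordinary} and are numbered $1,\dots,d$. The other three are {\em special}
and are labelled $\circ$, $*$ and $\tau$. We treat two cases together.
\begin{itemize}
\item[(R)] $G=K_{a,b}$. Choose disjoint groups $R_1,\dots,R_p$ on one side and
$C_1,\dots,C_q$ on the other. Let $h=-r$ on $R_r$ and $h=s$ on $C_s$. Put
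$\kappa=0$ and $\Omega=\{1,\dots,p\}\times\{1,\dots,q\}$.
\item[(T)] $G=K_n$. Choose disjoint groups $R_1,\dots,R_q$, and put
$C_s=R_{q+1-s}$ and $p=q$. Let $h=-r$ on $R_r$. Put $\kappa=q+1$ and
$\Omega=\{(r,s)\ |\ r,s\ge1,\ r+s\le q-2\}$.
\end{itemize}
Outside the groups $h$ is arbitrary. An element $(r,s)$ of $\Omega$ is a
{\em square}, lying in {\em row} $r$ and on {\em diagonal} $s-r$. Its edges are
the edges $\{u,v\}$ between $R_r$ and $C_s$, and they satisfy
$h(u)+h(v)+\kappa=s-r$. Different squares have no common edge. An edge is
{\em ordinary} if both of its vertices are. Let $\Gamma$ be obtained from $G$ by
deleting every edge that joins a vertex $*$ to an ordinary vertex or to a vertex
$\circ$.

The squares on the diagonals $\delta$ and $\delta+1$ link their groups into a
path
\[
\dots,\ C_{r+\delta},\ R_r,\ C_{r+\delta+1},\ R_{r+1},\ \dots
\]
We say that $C_{r+\delta}$ has {\em position} $2r$ in this path and $R_r$ has
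position $2r+1$. The {\em staircase} $S_\delta$ is the graph formed by the edges
of $\Gamma$ between consecutive groups of the path.

An edge $\{u,v\}$ of $G$ between vertices of these groups satisfies
$h(u)+h(v)+\kappa\in\{\delta,\delta+1\}$ if and only if it joins consecutive
groups. This is clear in case (R). In case (T), the groups $R_r$ of the path have
$2r\le q-2-\delta$ and the groups $C_s$ have $2s\le q-1+\delta$. So
$h(u)+h(v)+\kappa$ is at least $\delta+3$ if $u$ and $v$ both lie in groups of the
first kind, and at most $\delta-2$ if both lie in groups of the second kind. This
also shows that no group occurs twice in the path. Taking
$\theta_j=\delta-\kappa$ in Definition \ref{admissible}, we conclude that
{\em every sequence of induced subgraphs of staircases is admissible}.

\begin{lem}\label{cycles}
Let $Y$ be a nonempty set of ordinary edges of $S_\delta$ whose rows differ
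pairwise by at least $2$. Let $\alpha+1$ and $\beta-1$ be the least and the
greatest position of a vertex of an edge of $Y$, and suppose that the positions
$\alpha$ and $\beta$ occur in $S_\delta$. Then $S_\delta$ has an induced cycle,
lying in the positions from $\alpha$ to $\beta$, whose set of ordinary edges is
$Y$. If all edges of $Y$ are on the diagonal $\delta$, the vector of the cycle
can be taken to be $+1$ on $Y$.
\end{lem}

\textbf{Proof.} At the positions $\alpha$ and $\beta$ take the vertex $\tau$. At
each position between them take two vertices. The first is $*$. The second is the
vertex of an edge of $Y$ if there is one at that position, and $\circ$ otherwise.
The first vertices form a path, and so do the second vertices. The graph $\Gamma$
has no edge between the two paths, and the two vertices $\tau$ close them into an
induced cycle.

An edge in row $r$ has its vertices among the positions $2r,2r+1,2r+2$. So on the
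second path any two edges of $Y$ are separated by a vertex $\circ$, and the cycle
has no other ordinary edge. An edge on the diagonal $\delta$ joins the positions
$2r$ and $2r+1$. Since the signs alternate along the second path, all such edges
have the same sign. \hfill$\square$

\medskip
Let $S'_\delta$ be obtained from $S_\delta$ by deleting the ordinary vertices of
its groups $C_s$. Let $S''_\delta$ be obtained by deleting those of its groups
$R_r$. Neither graph has an ordinary edge. The next lemma shows that these two
layers can absorb whatever is left on the other edges.

\begin{lem}\label{slack}
Let $w\in L_G$ be supported on $S_\delta$ and vanish on the ordinary edges. Then
$w=w'+w''$, where $w',w''\in L_G$ are supported on $S'_\delta$ and $S''_\delta$
respectively.
\end{lem}

\textbf{Proof.} Let $w_1$ be the restriction of $w$ to the edges at the ordinary
vertices of the groups $R_r$ of $S_\delta$. Then $\partial w_1$ is supported on
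special vertices of the groups $C_s$. Its values add up to zero, because
$S_\delta$ is bipartite. The special vertices induce a connected bipartite
subgraph of $S_\delta$. So there is an integer vector $w_2$ on the edges of this
subgraph with $\partial w_2=-\partial w_1$. Take $w'=w_1+w_2$ and $w''=w-w'$.
\hfill$\square$

\begin{prop}\label{construction}
Suppose that $p\ge\rho$ and $q>6\rho$. Then $G$ has a $\chi(\ell)^T$-amplifier
with at most $4d^2\ell(p+q)$ layers, where
\[
T\ge2d^2\lfloor p/\rho\rfloor(q-5\rho)\ \text{ in case (R)},\qquad
T\ge d^2(q-6\rho)^2/\rho\ \text{ in case (T)}.
\]
\end{prop}

\textbf{Proof.} {\em First step: a route through $\Omega$.} For $\sigma\ge0$, the
{\em strip} $\sigma$ consists of the rows $\rho\sigma+1,\dots,\rho\sigma+\rho$.
Call $(\sigma,\delta)$ a {\em segment} if $\Omega$ contains every $(r,s)$ with $r$
in the strip and $|s-r-\delta|\le1$. For a given $\sigma$ these $\delta$ form an
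interval $\Delta_\sigma$, namely
\[
\begin{array}{ll}
{[\,1-\rho\sigma,\ q-1-\rho(\sigma+1)\,]}
&\text{in case (R), for }\sigma<\lfloor p/\rho\rfloor,\\[3pt]
{[\,1-\rho\sigma,\ q-3-2\rho(\sigma+1)\,]}&\text{in case (T).}
\end{array}
\]
We use only the strips with $|\Delta_\sigma|>3\rho$. From one strip to the next,
the left end of the interval decreases by $\rho$ and the right end decreases by
at most $2\rho$.

Start at the left end of $\Delta_0$. In an even strip $\sigma$, increase $\delta$
by one at a time until the right end of $\Delta_{\sigma+1}$ is reached. In an odd
strip, decrease $\delta$ until the left end of $\Delta_\sigma$ is reached. In both
cases then pass to the next strip without changing $\delta$. In the last strip,
continue to the end of the interval and stop. This route visits at least
$|\Delta_\sigma|-3\rho$ segments of the strip $\sigma$. In all it visits at least
$\lfloor p/\rho\rfloor(q-5\rho)$ segments in case (R), and at least
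\[
\sum_{\sigma\ge0}\max\{0,\ q-6\rho-\rho\sigma\}\ge\frac{(q-6\rho)^2}{2\rho}
\]
segments in case (T).

{\em Second step: the cycles.} Let $(\sigma,\delta)$ be a segment of the route.
Choose $r_0\in\{\rho\sigma+2,\rho\sigma+3\}$ and $f,g\in\{1,\dots,d\}$. For each
$r=r_0,r_0+2,\dots,r_0+2\ell$ take the edge from the vertex $f$ of $R_r$ to the
vertex $g$ of $C_{r+\delta}$. We call this sequence of $\ell+1$ ordinary edges a
{\em track}. It avoids the first and the last row of the strip. Each segment has
$2d^2$ tracks, and different tracks have no common edge. Number the tracks
$1,\dots,T$, segment by segment along the route. Then $T$ satisfies the stated
bounds. Let $e_{i,1},\dots,e_{i,\ell+1}$ be the edges of the $i$-th track, in
increasing order of rows.

Choose an invertible $(0,1)$-matrix $M$ of size $\ell$ with
$|(M^{-1})_{\ell,1}|=\chi(\ell)$. This is possible after permuting rows and
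columns. For the $i$-th track, on the diagonal $\delta$, and for $1\le j\le\ell$,
let $Z_{i,j}$ be the cycle of $S_\delta$ given by Lemma \ref{cycles} for the set
\[
\{e_{i,t}\ |\ 1\le t\le\ell,\ M_{t,j}=1\},
\]
to which we add $e_{i,\ell+1}$ when $j=\ell$. We take its vector to be $+1$ on
this set.

We also take cycles $Z_1,\dots,Z_{T+1}$, called {\em links}. The set of ordinary
edges of $Z_i$ is $\{e_{i-1,\ell+1},e_{i,1}\}$, where an undefined edge is
omitted. These two edges lie on equal or adjacent diagonals, and we use the
staircase $S_\delta$ of the smaller diagonal. Their rows differ by at least
$2\ell-1$ if they are in the same strip, and by at least $3$ otherwise. In all
cases the definition of a segment guarantees that the positions required by
Lemma \ref{cycles} exist.

{\em Third step: the layers.} Each link that passes from one strip to the next
forms a layer by itself. So does $Z_{T+1}$, which is the last layer. These are at
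most $p$ layers.

Every other cycle has its ordinary edges in a single strip $\sigma$. It therefore
lies in the positions from $2\rho\sigma+3$ to $2\rho\sigma+2\rho+1$. The ranges of
two different strips are separated by an unused position. So cycles of $S_\delta$
taken from different strips together induce their disjoint union, and they may
share a layer. For given $\sigma$ and $\delta$ there are at most $2d^2\ell$ cycles
$Z_{i,j}$ and at most $2d^2+1$ links. Hence $2d^2(\ell+1)+1$ layers hold all these
cycles of $S_\delta$. Finally we add the two layers $S'_\delta$ and $S''_\delta$
for every staircase that has been used.

At most $p+q$ staircases are used. The resulting sequence $\HH$ is admissible, and
its length is at most
\[
(p+q)\bigl(2d^2(\ell+1)+4\bigr)\le4d^2\ell(p+q).
\]

{\em Fourth step: the equations.} Let $z\in L_\HH$. Outside the layers
$S'_\delta$ and $S''_\delta$, it is an integer combination of the vectors of our
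cycles. Let $\xi_{i,j}$ be the coefficient of $Z_{i,j}$, put
$\xi_i=(\xi_{i,1},\dots,\xi_{i,\ell})^T$, and let $\eta_i$ be the coefficient of
$Z_i$. The layers $S'_\delta$ and $S''_\delta$ have no ordinary edges. So the sum
of the layers vanishes on the $i$-th track if and only if
\begin{equation}\label{system}
M\xi_i\pm\eta_i(1,0,\dots,0)^T=0,\qquad \xi_{i,\ell}\pm\eta_{i+1}=0 ,
\end{equation}
where the signs depend only on the chosen vectors of the links. It follows that
$|\eta_{i+1}|=\chi(\ell)|\eta_i|$, and so $|\eta_{T+1}|=\chi(\ell)^T|\eta_1|$.

It remains to show that $\eta_1$ is not identically zero on $L_\HH$. Since $M$ is
invertible, the equations (\ref{system}) for $i=1,\dots,T$ have an integer
solution with $\eta_1\ne0$. For an ordinary edge $e$ of a square, the vertices of
$e$ and the two vertices $\tau$ of the square span a $4$-cycle of $\Gamma$. Let
$y_e$ be its vector, with $y_e(e)=1$. If $c$ is the vector of one of our cycles in
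$S_\delta$, then
\[
c-\sum_{e\ \mathrm{ordinary}}c(e)\,y_e
\]
is supported on $S_\delta$ and vanishes on the ordinary edges. By
Lemma \ref{slack} it is a sum of elements of $L_G$ supported on $S'_\delta$ and
$S''_\delta$. Multiply these expressions by the coefficients of the cycles and
add them. By (\ref{system}) the terms $y_e$ cancel. So the sum of the cycles, with
their coefficients, equals a sum of elements of $L_G$ supported on the graphs
$S'_\delta$ and $S''_\delta$. Placing the negatives of these elements in the
corresponding layers gives $z\in L_\HH$ with $\eta_1\ne0$. \hfill$\square$

\begin{thm}\label{main}
Let $3\le a\le b\le k$ and $\lambda=\min\{a,k/b\}$.
\begin{enumerate}
\item There are absolute constants $c_1,c_2>0$ such that
\[
c_1\,ab\log2\lambda\ \le\ \log D(a,b,k)\ \le\ c_2\,ab\log2\lambda .
\]
\item As $\lambda\to\infty$, uniformly in $a$, $b$ and $k$,
\[
\log D(a,b,k)=\bigl(\tfrac12+o(1)\bigr)\,ab\log\lambda .
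\]
\end{enumerate}
The same statements hold for the largest degree of a primitive binomial of
$I_{K_{a,b}}^{(k)}$, and for the largest degree in any reduced Gr\"obner basis.
\end{thm}

\textbf{Proof.} Corollary \ref{uppercor} gives all the upper bounds. The Graver
basis and the reduced Gr\"obner bases generate the ideal, so it suffices to prove
the lower bounds for $D(a,b,k)$.

For (2) we apply Proposition \ref{construction} in case (R) with
\[
d=\lfloor\log\lambda\rfloor,\qquad\ell=\lfloor\lambda/d^2\rfloor,\qquad
p=\Bigl\lfloor\frac a{d+3}\Bigr\rfloor,\qquad
q=\Bigl\lfloor\frac b{d+3}\Bigr\rfloor .
\]
Since $\lambda\le a\le b$, we have $\rho/q\le\rho/p=O(1/d)$. So the hypotheses
hold when $\lambda$ is large, and
\[
T\ge(1-o(1))\frac{2d^2pq}{\rho}=(1-o(1))\frac{ab}{\ell}.
\]
The number of layers is at most $8\lambda b/(d+3)$. For $d\ge5$ this is at most
$\lambda b\le k$. By Proposition \ref{amplifier} and Theorem \ref{alonvu},
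\[
\log D(a,b,k)\ge T\log\chi(\ell)\ge\bigl(\tfrac12-o(1)\bigr)\,ab\log\ell ,
\]
and $\log\ell=(1-o(1))\log\lambda$. This proves (2). It also proves the lower
bound in (1) for $\lambda$ above an absolute constant.

For the remaining values of $\lambda$ it is enough to show that
$\log D(a,b,k)\ge c_0ab$ for an absolute constant $c_0>0$. Suppose first that
$a\ge2^{13}$. Take $d=1$, $\ell=4$, $p=\lfloor a/32\rfloor$ and
$q=\lfloor b/32\rfloor$. Proposition \ref{construction} gives an amplifier with at
most $16(p+q)\le b\le k$ layers and with
$T\ge2\lfloor p/12\rfloor(q-60)$. This is at least a constant times $ab$, and
$\chi(4)\ge2$. Suppose next that $a<2^{13}$. Since $D(a,b,k)\ge2$,
Propositions \ref{amplifier} and \ref{three} give
\[
\log D(a,b,k)\ge\max\{1,\lfloor b/3\rfloor-1\}\ge b/9 ,
\]
which is again at least a constant times $ab$. \hfill$\square$

\begin{thm}\label{complexity}
For $3\le a\le b$, both $\log\mc(K_{a,b})$ and $\log\gc(K_{a,b})$ are
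$\Theta(ab\log a)$. As $a\to\infty$, both are $(\frac12+o(1))\,ab\log a$,
uniformly in $b$. As $n\to\infty$, both $\log\mc(K_n)$ and $\log\gc(K_n)$ are
$(\frac14+o(1))\,n^2\log n$.
\end{thm}

\textbf{Proof.} The upper bounds follow from Theorem \ref{upper}. For $K_{a,b}$,
take the amplifiers from the proof of Theorem \ref{main} with $k=ab$, so that
$\lambda=a$. The lower bounds follow from the second statement of
Proposition \ref{amplifier} and from $\mc(K_{a,b})\ge2$.

For $K_n$ we apply Proposition \ref{construction} in case (T) with
$d=\lfloor\log n\rfloor$, $\ell=\lfloor n/d^2\rfloor$ and
$q=\lfloor n/(d+3)\rfloor$. Then $\rho/q\to0$ and $T\ge(1-o(1))n^2/(2\ell)$.
Therefore
\[
\log\mc(K_n)\ge T\log\chi(\ell)\ge\bigl(\tfrac14-o(1)\bigr)n^2\log n .
\]
\hfill$\square$

\medskip
In particular the exponent $m/2$ in Theorem \ref{upper} cannot be lowered, either
for bipartite or for nonbipartite graphs.

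\begin{ex}
The lattice $L_\HH$ of Proposition \ref{three} has rank one. Its generator has
\[
\eta_t=2^{t-1},\qquad\xi_t=\xi'_t=-2^{t-1},\qquad\zeta=-1 .
\]
The corresponding binomial has degree $3(2^{T+2}-2)$. It generates the ideal of a
combinatorial pure subring, so it is fundamental in the sense of \cite{RTT} and
belongs, up to sign, to every Markov basis. For $T=2$ it is a move of degree $42$
on $3\times9\times8$ tables. By Corollary \ref{uppercor}, no construction with
three rows and $b$ columns can exceed degree $2^{O(b)}$. To reach $2^{\Theta(n^2)}$
for $n\times n\times n$ tables one needs a number of rows proportional to $n$, as
in Proposition \ref{construction}.
\end{ex}

\begin{rem}
The hypothesis $a\ge3$ is necessary. The minimal binomials for
$2\times b\times k$ tables come from the cycles of $K_{b,k}$, so $D(2,b,k)=2b$ for
$2\le b\le k$, see \cite{DS}.

When $\lambda$ is bounded, Theorem \ref{main} determines $\log D(a,b,k)$ only up
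to a constant factor. In particular we do not know whether $D(n,n,n)^{1/n^2}$
converges. By Theorem \ref{main} and Proposition \ref{fewlayers}, its limit points
are greater than $1$ and at most $2\sqrt e$. The exact exponential rate of growth
of $\gc(K_{3,b})$, studied in \cite{BO}, is also not decided by our methods.
\end{rem}

\end{document}
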